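\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Exact threshold in a nonlocal model of chemotaxis]{The exact threshold for global-in-time solutions\\ to a nonlocal model of chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the parabolic-elliptic Keller--Segel system in $\R^d$, $d\ge2$, with the diffusion $(-\Delta)^{\alpha/2}$, $0<\alpha<2$, we characterize the largest multiple of the singular steady state below which all solutions are global in time. No symmetry is assumed, and the borderline case is included. The threshold is the singular steady state itself if and only if an explicit inequality between Gamma functions holds. This is so for $\alpha\le1$, for $d=2$ and for $d\ge10$, while for $d=3$ it is so only if $\alpha\le1$. In the remaining cases the threshold is strictly larger and is determined by self-similar solutions.
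\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Formulation of the problem}
Let $d\ge2$, $\alpha\in(0,2)$ and $\Lambda=(-\Delta)^{\alpha/2}$. We study the Cauchy problem
\begin{equation}\label{KS}
u_t+\Lambda u+\nabla\cdot(u\nabla v)=0,\qquad \Delta v+u=0,\qquad u(\cdot,0)=u_0\ge0
\end{equation}
in $\R^d$, where $\nabla v=\nabla E_d*u$ and $E_d$ is the fundamental solution of $-\Delta$. It describes cells of density $u$ which move by jumps and are attracted by a substance $v$ that they produce. The system is invariant under the scaling
\begin{equation}\label{scal}
u(x,t)\mapsto\mu^\alpha u(\mu x,\mu^\alpha t),\qquad\mu>0.
\end{equation}
A natural unit for the size of the data is the scale invariant function
\begin{equation}\label{uC}
u_C(x)=\frac{s(\alpha,d)}{|x|^\alpha},\qquad
s(\alpha,d)=2^\alpha\frac{\Gamma\left(\frac{d-\alpha}2+1\right)\Gamma(\alpha)}{\Gamma\left(\frac d2-\alpha+1\right)\Gamma\left(\frac\alpha2\right)}.
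\end{equation}
Biler, Karch and Zienkiewicz \cite[Th.~2.1]{BKZ} showed that it is a stationary solution when $d>2\alpha$. The constant $s(\alpha,d)$ is positive for all our parameters, and we use $u_C$ for all of them.

\subsection*{The classical case $\alpha=2$}
In the plane, the mass $8\pi$ separates global existence from blowup, see \cite{BDP}. For $d\ge3$, radial solutions starting below the Chandrasekhar solution $2(d-2)|x|^{-2}$ are global \cite{BKP}, and they include self-similar ones \cite{BKW}. Naito \cite{N} gave optimal criteria for radial solutions in terms of steady states; the cases $3\le d\le9$ and $d\ge10$ behave differently. A dichotomy of this kind goes back to Joseph and Lundgren \cite{JL}. For the semilinear heat equation, it decides whether regular solutions can start above the singular steady state \cite{GV,SW}. Steady and self-similar solutions solve ordinary differential equations in these problems, which is no longer so for $\alpha<2$.

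\subsection*{Fractional diffusion}
The closest results are those of \cite{BKZ}, where global solutions are constructed for radial data in two situations, both with a parameter $\epsilon<1$. For $\alpha<1$, the datum lies pointwise below $\epsilon u_C$ \cite[Th.~2.3]{BKZ}. For $\alpha>1$ and $d>2\alpha$, its mass in each ball centered at the origin is less than that of $\epsilon u_C$ \cite[Th.~2.4]{BKZ}. The case $\alpha=1$ is not covered. Radial data of large concentration lead to blowup \cite[Th.~2.9]{BKZ}. Biler and Zienkiewicz \cite{BZ} improved that criterion, but it does not match the condition for global existence. Results without radial symmetry, for small data and a family of interaction kernels, are in \cite{LS}. The singular solution of the fractional semilinear heat equation is studied in \cite{BP}.

\subsection*{Brief description of results in this work}
Theorem \ref{T1} gives a number $\kappa_*\ge1$ such that all data below $\kappa_*u_C$, in an averaged sense, have global solutions, while this fails for each larger multiple of $u_C$. Thus the restrictions $\epsilon<1$, $\alpha\ne1$, $d>2\alpha$ and the radial symmetry are all removed. Theorem \ref{T2} lists the pairs $(\alpha,d)$ for which $\kappa_*=1$. Theorem \ref{T3} deals with rough data and characterizes $\kappa_*$ by self-similar solutions. Theorem \ref{T4} explains why radial data must be treated differently for $\alpha<1$ and for $\alpha\ge1$.

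In Section \ref{sec:sing} we reduce the radial problem to a scalar equation in $\R^{d+2}$ and study its singular solution. Section \ref{sec:comp} contains a comparison principle, and Section \ref{sec:decay} a decay estimate which is our main tool. The four theorems are proved in Sections \ref{sec:glob}--\ref{sec:shell}.

\subsection*{Notation}
We write $r=|x|$, $D=r\partial_r$, $B_R=\{|x|<R\}$, $n=d+2$, and $\sigma_d$ is the area of the unit sphere in $\R^d$. The semigroup $P_t={\rm e}^{-t\Lambda}$ has a positive, radial, decreasing kernel $p_t$. In $\R^m$ we have
$$\Lambda f(x)=\cA\;{\rm P.V.}\int\frac{f(x)-f(y)}{|x-y|^{m+\alpha}}\dd y,\qquad\cA=\cA(m,\alpha)>0.$$
The symmetric decreasing rearrangement of $f$ is $f^*$. Positive constants $C$, $c$ may change from line to line and may always depend on $\alpha$ and $d$.

\section{Statement of results}

Let $\cD$ be the set of nonnegative functions in $L^1(\R^d)\cap\bigcap_kH^k(\R^d)$. Each $u_0\in\cD$ has a unique maximal smooth solution, which either is global or \emph{blows up}, that is, becomes unbounded in finite time (Proposition \ref{local}). For $f\ge0$ put
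$$[f]=\sup_{R>0}\frac{\int_{B_R}f\dd x}{\int_{B_R}u_C\dd x}.$$
Then $[f]\le[f^*]$, and $[f^*]$ is an equivalent norm in the weak $L^{d/\alpha}$ space. We consider the condition
\begin{equation}\tag{C$_\kappa$}
\text{either}\quad[u_0^*]\le\kappa,\qquad\text{or}\quad\alpha\ge1,\ \ u_0\text{ is radial and }[u_0]\le\kappa.
\end{equation}
It holds, in particular, for every $u_0$ with $0\le u_0\le\kappa u_C$.

\begin{theorem}[Global existence versus blowup]\label{T1}
For all $d\ge2$ and $\alpha\in(0,2)$ there is $\kappa_*=\kappa_*(\alpha,d)\in[1,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] If $u_0\in\cD$ satisfies {\rm(C$_\kappa$)} with $\kappa\le\kappa_*$, then the solution of \eqref{KS} is global and
\begin{equation}\label{decay}
\|u(t)\|_\infty\le C/t\qquad\text{for all }t>0.
\end{equation}
If $\kappa<\kappa_*$, then $C$ depends only on $\alpha,d,\kappa$. If $\kappa=\kappa_*$, it depends only on $\alpha,d$ and upper bounds for $\|u_0\|_1$, $\|u_0\|_\infty$.
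\item[(ii)] For each $\kappa>\kappa_*$ there is $\ell>1$ such that the solution blows up whenever $u_0\in\cD$ is radial and, for some $\rho>0$,
$$\int_{B_r}u_0\dd x\ge\kappa\int_{B_r}u_C\dd x\qquad\text{for all }r\in[\rho,\ell\rho].$$
Moreover, the solution blows up for some radial nonincreasing $u_0\in C_c^\infty(\R^d)$ with $0\le u_0\le\kappa u_C$.
\end{itemize}
\end{theorem}

To decide whether $\kappa_*=1$, define for $-\alpha<\beta<n$
\begin{equation}\label{H}
\lambda(\beta)=2^\alpha\frac{\Gamma\left(\frac{\beta+\alpha}2\right)\Gamma\left(\frac{n-\beta}2\right)}{\Gamma\left(\frac\beta2\right)\Gamma\left(\frac{n-\alpha-\beta}2\right)},\qquad
c_0=\frac{s(\alpha,d)}{d-\alpha},\qquad H(\beta)=\lambda(\beta)-c_0(d-2+\beta).
\end{equation}

\begin{theorem}[The value of the threshold]\label{T2}
We have $\kappa_*=1$ if and only if $H(\beta)\ge0$ for some $\beta\in(-\alpha,n)$. This condition is equivalent to $\alpha\le\alpha_d$, where
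$$\alpha_2=2,\qquad\alpha_3=1,\qquad1<\alpha_d<2\ \text{ for }4\le d\le9,\qquad\alpha_d=2\ \text{ for }d\ge10.$$
\end{theorem}

\begin{remark}
In the plane, the optimal condition for radial data and $1\le\alpha<2$ therefore reads
$$\int_{B_R}u_0\dd x\le2^{1+\alpha}\pi\,\frac{\Gamma\left(2-\frac\alpha2\right)\Gamma(\alpha)}{\Gamma(3-\alpha)\Gamma\left(\frac\alpha2\right)}\,R^{2-\alpha}\qquad\text{for all }R>0.$$
The right-hand side equals $2\pi R$ for $\alpha=1$ and tends to $8\pi$ as $\alpha\to2$. This range of parameters was entirely outside the results on global existence in \cite{BKZ}.
\end{remark}

By a \emph{weak solution} we mean a distributional solution which is weakly continuous in $t\ge0$. By a \emph{self-similar solution of size $\kappa$} we mean a solution $t^{-1}U(x/t^{1/\alpha})$, where $U\ge0$ is radial and smooth, $U$ and all its derivatives are bounded, and $\int_{B_R}U/\int_{B_R}u_C\to\kappa$ as $R\to\infty$. Its initial datum is $\kappa u_C$.

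\begin{theorem}[Rough data and self-similar solutions]\label{T3}
\leavevmode
\begin{itemize}
\item[(i)] If $0\le u_0\in L^1\cap L^\infty$ satisfies {\rm(C$_{\kappa_*}$)}, then there is a global bounded weak solution obeying \eqref{decay}.
\item[(ii)] Let $\alpha>1$ and $0\le u_0\in L^1_{\rm loc}$. If {\rm(C$_\kappa$)} holds with $\kappa<\kappa_*$, then there is a global weak solution obeying \eqref{decay}. If $u_0\in L^\infty$ satisfies {\rm(C$_1$)}, then the mild solution of \cite[Prop.~7.2]{BKZ} is global.
\item[(iii)] Let $\alpha>1$. A self-similar solution of size $\kappa$ exists if $0<\kappa<\kappa_*$, and does not exist if $\kappa>\kappa_*$.
\end{itemize}
\end{theorem}

\begin{remark}
If in (i) we also have $u_0\in W^{k,p}$ with $2\le p<\infty$ and $kp>d$, then the solution remains in $W^{k,p}$ by \eqref{energy} below. Hence the data of both global existence theorems of \cite{BKZ} are covered, also with $\epsilon=1$. When $\kappa_*>1$, we have $\alpha>1$, so (iii) determines $\kappa_*$. In that case we have no closed formula for $\kappa_*$, and we do not treat data of infinite mass at the borderline $\kappa=\kappa_*$.
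\end{remark}

Finally, the requirement $\alpha\ge1$ in the second alternative of (C$_\kappa$) cannot be dropped.

\begin{theorem}[Blowup of thin shells]\label{T4}
If $\alpha<1$, then there are radial $u_0\in\cD$ with arbitrarily small $[u_0]$ whose solutions blow up.
\end{theorem}

\section{Radial solutions and the singular steady state}\label{sec:sing}

The \emph{reduced mass} of a radial function $f$ on $\R^d$ is
$$w[f](r)=\frac1{\sigma_dr^d}\int_{B_r}f\dd x=\int_0^1f(\tau r)\tau^{d-1}\dd\tau.$$
For $w=w[f]$ we have $f=(d+D)w=\nabla\cdot(xw)$ and $\nabla E_d*f=-xw$. \emph{Reduced masses, and functions compared with them, are always regarded as radial functions on $\R^n$, $n=d+2$}; this fixes the meaning of $\Lambda$ and $P_t$ applied to them. For $\alpha=2$ this device is standard, see \cite{BCKSV}.

The identity $\Delta_{\R^d}(x_kw)=x_k\Delta_{\R^n}w$ carries over to the heat semigroups. By subordination, $P_t(x_kw)=x_kP_tw$ and $\Lambda(x_kw)=x_k\Lambda w$; this is Bochner's relation, cf. \cite{DKK}. Taking the divergence we get
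\begin{equation}\label{commute}
w[P_tf]=P_tw[f].
\end{equation}
If $u$ is a smooth radial solution and $w=w[u]$, then \eqref{KS} says that the smooth radial field $x(w_t+\Lambda w-uw)$ is divergence free. Hence it vanishes:
\begin{equation}\label{eqw}
\cN w:=w_t+\Lambda w-Q(w)=0,\qquad Q(w)=w\,(d+D)w.
\end{equation}
We shall use two identities, the second of which is an integration by parts:
\begin{gather}
Q(V)-Q(V-z)=z\,(d+D)V+(V-z)(d+D)z,\label{Qdiff}\\
\int_{\R^n}Q(w)\psi\dd x=\frac12\int_{\R^n}w^2\big((d-2)\psi-D\psi\big)\dd x.\label{Qint}
\end{gather}

For $-\alpha<\beta<n$ we have $\Lambda r^{-\beta}=\lambda(\beta)r^{-\beta-\alpha}$ in $\R^n\setminus\{0\}$, see \cite{DKK}. Thus
$$\lambda(\beta)=\cA\;{\rm P.V.}\int_{\R^n}\frac{1-|y|^{-\beta}}{|y-{\rm e}_1|^{n+\alpha}}\dd y$$
is concave. By \eqref{H}, $\lambda(0)=0$, $\lambda(n-\alpha-\beta)=\lambda(\beta)$, $\lambda(\alpha)=s(\alpha,d)$, and $\lambda\to-\infty$ at both ends of $(-\alpha,n)$. In particular,
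$$w_C:=w[u_C]=c_0r^{-\alpha}$$
solves \eqref{eqw} for $r>0$, for all $d\ge2$ and $\alpha\in(0,2)$. The linearization of $Q-\Lambda$ at $w_C$ and its formal adjoint are
$$L\phi=-\Lambda\phi+w_C(2d-\alpha+D)\phi,\qquad L^*\psi=-\Lambda\psi+w_C(d-2-D)\psi.$$
They act on powers as follows:
\begin{equation}\label{Lpow}
Lr^{-\gamma}=-H(n-\alpha-\gamma)\,r^{-\gamma-\alpha},\qquad L^*r^{-\beta}=-H(\beta)\,r^{-\beta-\alpha}.
\end{equation}

\begin{lemma}\label{sign}
There are numbers $\alpha_d$ as in Theorem \ref{T2} such that
\begin{itemize}
\item[(a)] if $\alpha\le\alpha_d$, then $H(\beta)\ge0$ for some $\beta\in[0,n-2\alpha)$;
\item[(b)] if $\alpha>\alpha_d$, then $H<0$ on $(-\alpha,n)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $d=2$, then $H(0)=0$. If $\alpha\le1$, then $H(\alpha)=2c_0(1-\alpha)\ge0$. So let $d\ge3$ and $\alpha\in[1,2]$, where for $\alpha=2$ the formulas give $\lambda(\beta)=\beta(d-\beta)$ and $c_0=2$.

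On $[n-\alpha,n)$ we have $\lambda\le0$, hence $H<0$. On $(-\alpha,0]$, concavity gives
$$H(\beta)\le c_0\Big(\frac{d-\alpha}\alpha\beta-d+2-\beta\Big).$$
This linear function is negative at $0$ and nonpositive at $-\alpha$, so again $H<0$. On $(0,n-\alpha)$, the sign of $H$ is that of
$$\Theta(\alpha,\beta)=\log\frac{\lambda(\beta)}{c_0(d-2+\beta)}.$$
Let $\Psi=\Gamma'/\Gamma$, an increasing concave function. Differentiation and the duplication formula yield
\begin{equation}\label{dTheta}
\partial_\alpha\Theta=\tfrac12\Psi\big(\tfrac{\beta+\alpha}2\big)+\tfrac12\Psi\big(\tfrac{n-\alpha-\beta}2\big)+\tfrac12\Psi\big(\tfrac{n-\alpha}2\big)-\Psi\big(\tfrac n2-\alpha\big)-\tfrac12\Psi\big(\tfrac{\alpha+1}2\big)-\log2-\tfrac1{d-\alpha}.
\end{equation}

\emph{Case 1: $d\ge10$.} Take $\beta=4$. The sum of the second and third terms in \eqref{dTheta} is at most $\Psi(\frac{n-\alpha}2-1)\le\Psi(\frac n2-\alpha)$. The sum of the first and fifth terms is at most $\frac12(\Psi(\frac52)-\Psi(1))=\frac43-\log2<\log2$. Thus $\partial_\alpha\Theta(\alpha,4)<0$, and
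$$\Theta(\alpha,4)\ge\Theta(2,4)=\log\frac{2(d-4)}{d+2}\ge0.$$

\emph{Case 2: $3\le d\le9$.} The sum of the first two terms in \eqref{dTheta} is at most $\Psi(n/4)$. Hence $\partial_\alpha\Theta\le B(\alpha)$, where
$$B(\alpha)=\Psi\big(\tfrac n4\big)+\tfrac12\Psi\big(\tfrac{n-\alpha}2\big)-\Psi\big(\tfrac n2-\alpha\big)-\tfrac12\Psi\big(\tfrac{\alpha+1}2\big)-\log2-\tfrac1{d-\alpha}.$$
The function $-\Psi''(x)$ is decreasing and larger than $2/x^3$, and $d-\alpha\ge\frac43(\frac n2-\alpha)$. Therefore
$$B''\ge\tfrac74\big(\tfrac n2-\alpha\big)^{-3}-2(d-\alpha)^{-3}>0,$$
so $B$ is convex on $[1,2]$. Its values at the ends involve only the known values of $\Psi$ at multiples of $\frac14$. Rounded to two decimals, they are
$$\begin{array}{c|rrrrrrr}
d&3&4&5&6&7&8&9\\ \hline
B(1)&-0.96&-0.77&-0.65&-0.55&-0.47&-0.41&-0.35\\
B(2)&0.04&-0.39&-0.48&-0.50&-0.49&-0.47&-0.44
\end{array}$$
Next, for $\alpha=1$ we have $H(1)=0$ and
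$$\frac{H'(1)}{\lambda(1)}=\log2-\tfrac12\Big(\Psi\big(\tfrac{d+1}2\big)-\Psi\big(\tfrac d2\big)\Big)-\frac1{d-1}.$$
This expression vanishes for $d=3$ and increases with $d$.

If $d=3$, the concavity of $H$ now gives $\Theta(1,\cdot)\le0$. The convexity of $B$ and the table give $\int_1^\alpha B<0$ for $\alpha\in(1,2]$. Hence $\Theta(\alpha,\cdot)<0$ for $\alpha>1$.

If $4\le d\le9$, then $B<0$, so the continuous function $m(\alpha)=\max_\beta\Theta(\alpha,\beta)$ strictly decreases on $[1,2]$. We have $m(1)>0$ because $H'(1)\ne0$. We have $m(2)<0$ because $\beta(d-\beta)-2(d-2+\beta)$ has the discriminant $(d-2)(d-10)<0$. Let $\alpha_d$ be the zero of $m$. By the symmetry of $\lambda$, the maximum is attained at some $\beta\le\frac{n-\alpha}2$, which is less than $n-2\alpha$ for $\alpha<2$.
\end{proof}

We record two elementary facts about $\Lambda$. First, if a smooth radial function $\psi$ on $\R^m$ equals $r^{-\gamma}$ or $(1+r^2)^{-\gamma/2}$ for large $r$, with $0<\gamma\le m+\alpha$, then $|\Lambda\psi|\le C(1+r)^{-\gamma}$. Second, if $\zeta\ge0$, $\zeta\not\equiv0$, is smooth and bounded, then $D\zeta=0$ and $\Lambda\zeta<0$ at each zero of $\zeta$. By continuity, for every $C_0$ and every compact set there are $K,c>0$ such that on this set
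\begin{equation}\label{cut}
\Lambda\zeta+C_0(d\zeta+|D\zeta|)\le K\zeta-c.
\end{equation}

\section{Averaged comparison principle}\label{sec:comp}

\begin{proposition}\label{local}
Each $u_0\in\cD$ has a unique maximal solution $u:[0,T_{\max})\to\cD$ of class $C^1$ in every $H^k$. It conserves mass, and it is radial if $u_0$ is. The function $N(t)=\|u(t)\|_\infty$ satisfies $N'\le N^2$ a.e., and it is unbounded if $T_{\max}<\infty$.
\end{proposition}

\begin{proof}
This is the standard energy method, see \cite[Ch.~3]{MB} and \cite[Sec.~6]{BKZ}, so we only list the estimates. One iterates the linear equations $u^{j+1}_t+\Lambda u^{j+1}+\nabla\cdot(u^{j+1}\nabla v^j)=0$, which preserve sign and mass. Let $2\le p<\infty$ and $kp>d$. The diffusion has the good sign in $L^p$ estimates. The Leibniz rule with the Gagliardo--Nirenberg and Calder\'on--Zygmund inequalities gives
\begin{equation}\label{energy}
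\begin{gathered}
\frac{\rm d}{{\rm d}t}\|u\|_{W^{k,p}}\le C\big(\|u\|_\infty+\|\nabla^2v\|_\infty\big)\|u\|_{W^{k,p}},\\
\|\nabla^2v\|_\infty\le C\big(1+\|u\|_1+\|u\|_\infty\big)\log\big({\rm e}+\|u\|_{W^{k,p}}\big).
\end{gathered}
\end{equation}
The analogous bounds for the iterates are uniform for short times. Differences are controlled in $L^{3/2}$, because $\|\nabla u\cdot(\nabla E_d*f)\|_{3/2}\le C\|\nabla u\|_d\|f\|_{3/2}$. This gives existence and uniqueness, and \eqref{energy} gives the continuation criterion. The inequality for $N$ follows from the equation
\begin{equation}\label{nondiv}
u_t+\Lambda u+\nabla v\cdot\nabla u=u^2
\end{equation}
at a maximum point.
\end{proof}

From now on, ``solution'' means one given by Proposition \ref{local}, unless stated otherwise. A \emph{profile} of a solution $u$ is the function $\omega(\cdot,t)=w[u(t)^*]$; if $u$ is radial, we call $\omega=w[u]$ a profile, too. Thus (C$_\kappa$) implies $\omega(\cdot,0)\le\kappa w_C$ for one of these choices. A profile is continuous, is of class $C^1$ in $r>0$, and satisfies
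\begin{equation}\label{prof}
0\le\omega\le\min\Big\{\frac{N(t)}d,\frac{\|u_0\|_1}{\sigma_dr^d}\Big\},\qquad0\le(d+D)\omega\le N(t),\qquad\omega(r,t)\ge\omega(0,t)-C(t)r^2.
\end{equation}
For $w[u^*]$, the last inequality is seen by integrating $u$ over balls centered at a maximum point. Note also that
\begin{equation}\label{sup}
N(t)=d\,w[u(t)^*](0).
\end{equation}

The next lemma says that profiles are viscosity subsolutions of \eqref{eqw}. Comparison by rearrangement was used for the classical Keller--Segel system in \cite{DNR} and for fractional diffusion in \cite{VV}.

\begin{lemma}\label{touch}
Let $\Phi$ be bounded, continuous, radial, and smooth near $(r,t)$, where $t>0$. If a profile $\omega$ satisfies $\omega\le\Phi$ at all times $t'\le t$ close to $t$, and $\omega(r,t)=\Phi(r,t)$, then $\cN\Phi(r,t)\le0$.
\end{lemma}

\begin{proof}
For $\omega=w[u]$ this follows from \eqref{eqw}. Let $\omega=w[u^*]$, and let $X_h$ be the flow of the frozen field $\nabla v(\cdot,t)$, which is bounded together with its derivatives. By \eqref{KS}, uniformly in $x$ as $h\searrow0$,
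$$P_hu(t-h)=u(t)+h\nabla\cdot(u\nabla v)(t)+o(h)=\big(u(t)\circ X_h\big)\det\nabla X_h+o(h).$$
For $r>0$ choose a set $E$ with $|E|=|B_r|$ and $\int_Eu(t)=\int_{B_r}u(t)^*=d|E|\,\omega(r,t)$. Put $E_h=X_h^{-1}(E)$. Since $\Delta v=-u$, we have $|E_h|=|E|+h\int_Eu(t)+O(h^2)|E|$. That is, $|E_h|=|B_{r_h}|$ with
$$r_h=r\big(1+h\,\omega(r,t)+O(h^2)\big).$$
By a change of variables and the Riesz rearrangement inequality \cite[Th.~3.7]{LL},
$$\int_Eu(t)=\int_{E_h}P_hu(t-h)+o(h)|E|\le\int_{B_{r_h}}P_h\big(u(t-h)^*\big)+o(h)|E|.$$
Dividing by $\sigma_dr^d$ and using \eqref{commute}, we obtain
$$\omega(r,t)\le\big(1+dh\,\omega(r,t)\big)\,\big(P_h\omega(\cdot,t-h)\big)(r_h)+o(h).$$
The error is uniform in $r>0$, so this holds for $r=0$ as well. At the point of contact we may replace $\omega$ by $\Phi$, which gives
$$\Phi\le(1+dh\Phi)\big(\Phi-h\Phi_t-h\Lambda\Phi+h\Phi D\Phi\big)+o(h).$$
The terms of order $h$ yield $\cN\Phi\le0$.
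\end{proof}

A \emph{barrier} on $(0,T]$ is a radial function $\Phi$ on $\R^n\times(0,T]$ with the following properties. On each set $\{t\ge t_1\}$, $t_1>0$, it is continuous and bounded, and $\liminf_{r\to\infty}\Phi\ge0$ uniformly. It is smooth for $r>0$. At the origin it is either smooth or has a \emph{cusp}, meaning that $r^{-2}(\Phi(0,t)-\Phi(r,t))\to\infty$ as $r\to0$.

\begin{proposition}[Comparison principle]\label{comp}
Let $\omega$ be a profile and $\Phi$ a barrier on $(0,T]$, where $T<T_{\max}$. Assume that $\liminf_{t\to0}\inf_r(\Phi-\omega)\ge0$, and that $\cN\Phi\ge0$ at each point of smoothness at which $\Phi<\omega$ and $D\Phi=D\omega$. Then $\omega\le\Phi$ on $(0,T]$.
\end{proposition}

\begin{proof}
Let $z=\delta{\rm e}^{Kt}$ with $\delta>0$ and $K>2\max_{[0,T]}N$. The function $\Phi+z-\omega$ is positive for small $t$ and for large $r$. Suppose that it vanishes at some point, and take the first such time. By \eqref{prof} this point is not a cusp. There $\Phi<\omega$ and $D\Phi=D\omega$, so \eqref{Qdiff} and \eqref{prof} give
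$$\cN(\Phi+z)=\cN\Phi+Kz-z\big((d+D)\omega+d\Phi\big)\ge(K-2N)z>0.$$
This contradicts Lemma \ref{touch}. Now let $\delta\to0$.
\end{proof}

\section{Decay estimates}\label{sec:decay}

We begin with two bounds valid for every global radial solution. The first one is a form of \cite[Th.~2.9]{BKZ}. The second one expresses the fact that jumps carry mass from a ball to its boundary.

\begin{lemma}\label{univ}
There are $A,\e_0>0$, depending only on $\alpha$ and $d$, such that for every global radial solution $U$ the function $V=w[U]$ satisfies
\begin{equation}\label{slope}
V\le Ar^{-\alpha},\qquad(d+D)V\ge\e_0\min\{1,tV\}\,V.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=(1+r^2)^{-(n+\alpha)/2}$ and $I(t)=\int_{\R^n}V\psi$. The function $q=(d-2)\psi-D\psi$ is at least $r^2(1+r^2)^{-1}\psi$, so $\int_{\R^n}\psi^2/q<\infty$. By \eqref{eqw}, \eqref{Qint} and the Cauchy--Schwarz inequality, $I'\ge-CI+cI^2$. Since the solution is global, $I\le C/c$ at all times. As $r^dV$ is nondecreasing in $r$, we get $V(1,t)\le A$. Scaling gives the first bound.

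Now let $\psi=(1+|x|^2)^{-(d+\alpha)/2}$ on $\R^d$ and $Y(t)=\int U\psi$. By the first bound, $|\nabla v\cdot\nabla\psi|=V|D\psi|\le C\psi$, so $Y'\le CY$. Fix $t_1>0$ and put $\tau=\min\{1,t_1\}$, $Y_1=Y(t_1)$. Then $Y\ge cY_1$ on $[t_1-\tau,t_1]$. We may assume $Y_1>0$. Take a smooth $\eta\ge0$ supported in $\{\frac12<|x|<2\}$ and equal to $1$ on the unit sphere, and set
$$Z=U-\delta Y_1(t-t_1+\tau)\eta\qquad\text{on }\R^d\times[t_1-\tau,t_1].$$
By \eqref{nondiv} and the first bound, $Z_t+\Lambda Z+\nabla v\cdot\nabla Z\ge-C\delta Y_1$. Suppose that $Z$ has a negative minimum at $(x,t)$. Then $|x|<2$, $Z_t\le0$, $\nabla Z=0$, and
$$-\Lambda Z(x)\ge c\int\big(Z(y)-Z(x)\big)\psi(y)\dd y\ge c\int Z\psi\ge cY_1-C\delta Y_1.$$
For a small $\delta=\delta(\alpha,d)$ these inequalities are contradictory. Hence $Z\ge0$, and
$$U(1,t_1)\ge\delta\tau Y_1\ge c\tau V(1,t_1).$$
By scaling, $U\ge c\min\{1,tr^{-\alpha}\}V$. Since $U=(d+D)V$ and $r^{-\alpha}\ge V/A$, the second bound follows.
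\end{proof}

We call $V$ a \emph{majorant} in each of the following two cases.
\begin{itemize}
\item[(M1)] $V=w[U]$ for a global radial solution $U$.
\item[(M2)] $V=t^{-1}S(r/t^{1/\alpha})$ and $\cN V\ge0$ for $r>0$. Here $S$ is smooth for $r>0$, equals $w_C$ near $0$, satisfies $S\ge\frac12w_C$ and $(d+D)S\ge\frac{d-\alpha}2S$, and $S/w_C$ has a finite limit $\kappa$ at infinity. We put $V(\cdot,0)=\kappa w_C$.
\end{itemize}
For example, $w_C$ is a majorant. After decreasing $\e_0$, the second inequality in \eqref{slope} holds for all majorants.

The following estimate is the key step. Its proof adapts the concave change of unknown used in \cite{BCMR} for semilinear heat equations. The lower bound in \eqref{slope} is what allows us to handle the transport term.

\begin{proposition}\label{key}
Let $\theta>1$. If a profile $\omega$ and a majorant $V$ satisfy $\theta\omega(\cdot,0)\le V(\cdot,0)$, then
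$$\omega\le\min\{V,\ C(\alpha,d,\theta)/t\}\qquad\text{for }0<t<T_{\max}.$$
\end{proposition}

\begin{proof}
Put
$$y(g)=\frac1\theta-a\log(1+g^2),\qquad a=\frac{\e_0(1-1/\theta)}{2(d+1)},$$
and let $g_\infty$ be the positive zero of $y$. The derivative of $g\mapsto g/y(g)$ is $\frac1y+\frac{2ag^2}{(1+g^2)y^2}$, which is positive and increasing on $[0,g_\infty)$. So the inverse function $G:[0,\infty)\to[0,g_\infty)$ is smooth, increasing and concave. Moreover, $G(\sigma)\le\sigma/\theta$, $G'(0)=1/\theta$, and $\sigma(g_\infty-G(\sigma))$ has a positive limit at infinity.

The function $\Phi=t^{-1}G(tV)$ is a barrier. In case (M2) it has a cusp of order $r^\alpha$. As $t\to0$, it tends to $V(\cdot,0)/\theta$, uniformly in case (M1), and uniformly on each set $\{r\ge\rho\}$ in case (M2). In the latter case it tends to infinity as $(r,t)\to(0,0)$. Thus the initial condition in Proposition \ref{comp} holds.

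Write $\sigma=tV$, $g=G(\sigma)$, $G'=G'(\sigma)$ and $U=(d+D)V$. By concavity, $\Lambda\Phi\ge G'\Lambda V$. Also
$$t^2\Phi_t=t^2G'V_t+\sigma G'-g,\qquad t^2Q(\Phi)=g\,(dg-d\sigma G'+tUG').$$
Since $V_t+\Lambda V\ge VU$, we obtain
$$t^2\cN\Phi\ge G'\,tU(\sigma-g)-(g-\sigma G')(1+dg).$$
Differentiation of $G(\sigma)/\sigma=y(G(\sigma))$ gives $g-\sigma G'=-\sigma^2y'(g)G'$. By \eqref{slope} and $\sigma-g\ge(1-1/\theta)\sigma$,
$$t^2\cN\Phi\ge\sigma^2G'\Big(\e_0\big(1-\tfrac1\theta\big)\min\{1,\sigma\}-\frac{2ag(1+dg)}{1+g^2}\Big).$$
This is nonnegative, because $\frac{g(1+dg)}{1+g^2}\le(d+1)\min\{1,g\}$ and $g\le\sigma$. Hence $\omega\le\Phi\le\min\{V,g_\infty/t\}$.
\end{proof}

By \eqref{sup}, a bound for $w[u^*]$ is a bound for $u$. For the profile $w[u]$ we need one more step.

\begin{lemma}\label{reg}
Let $\alpha\ge1$. If a radial solution satisfies $w[u]\le K\min\{t^{-1},r^{-\alpha}\}$ on $(0,T)$, then $\|u(t)\|_\infty\le C(K)/t$ on $(0,T)$.
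\end{lemma}

\begin{proof}
By scaling, it is enough to consider $t=1<T$. Let $w=w[u]$ and $b=\nabla v=-xw$. For $\frac14\le t\le1$ we have $w\le4K$ and $|b|\le4K$. Equation \eqref{eqw} and Bochner's relation give $b_t+\Lambda b=ub$, that is,
$$b_t+(b\cdot\nabla)b+\Lambda b=(d-1)wb\qquad\text{in }\R^d.$$
We apply Silvestre's theorem \cite[Th.~1.1]{S} to each component. It states that for $1\le\alpha<2$, a bounded solution of $f_t+b\cdot\nabla f+\Lambda f=F$ with bounded $b$ and $F$ is H\"older continuous for positive times. The exponent depends only on $\alpha$, $d$, $\|b\|_\infty$, and the norm depends in addition only on $\|f\|_\infty$, $\|F\|_\infty$ and the elapsed time. Thus $b(t)$ is bounded in $C^\gamma$ on $[\frac12,1]$ for some $\gamma\in(0,1)$.

We conclude with a nonlinear maximum principle in the manner of \cite{CV}. Let $\varphi_\ell$ be a standard mollifier of width $\ell\le1$. Since $u=-\nabla\cdot b$, we have $\varphi_\ell*u\le C_1\ell^{\gamma-1}$. At a point $x$ where $u(x,t)=N(t)$,
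$$\Lambda u(x)\ge c\ell^{-\alpha}\int\big(N-u(x-y)\big)\varphi_\ell(y)\dd y\ge c\ell^{-\alpha}\big(N-C_1\ell^{\gamma-1}\big).$$
If $N\ge2C_1$, choose $\ell$ with $C_1\ell^{\gamma-1}=N/2$. Then \eqref{nondiv} gives $N'\le N^2-cN^p$ with $p=1+\frac\alpha{1-\gamma}>2$. This bounds $N(1)$ independently of $N(\frac12)$.
\end{proof}

\section{Global-in-time solutions and blowup}\label{sec:glob}

We \emph{define} $\kappa_*$ as the supremum of all $\kappa\ge0$ such that every $u_0\in\cD$ with $[u_0^*]\le\kappa$ has a global solution. Proposition \ref{key} with $V=w_C$ and \eqref{sup} show that $\kappa_*\ge1$.

Fix a radial nonincreasing $\chi\in C_c^\infty(\R^d)$ equal to $1$ near $0$, and let
$$f_{\kappa,j}(x)=\kappa\,s(\alpha,d)\,\chi(x/j)\,(|x|^2+j^{-2})^{-\alpha/2}.$$
These data are radial and nonincreasing, satisfy $[f_{\kappa,j}]<\kappa$, and increase to $\kappa u_C$ as $j\to\infty$. In view of the first bound in \eqref{slope}, $\kappa_*\le A/c_0<\infty$. We shall use that, for $\kappa'<\kappa$ and each $C$,
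\begin{equation}\label{dom}
\min\{C,\ \kappa'w_C,\ Cr^{-d}\}\le w[f_{\kappa,j}]\qquad\text{for all large }j.
\end{equation}
Indeed, on compact subsets of $(0,\infty)$ this follows from uniform convergence. For small $r$ it follows because $w[f_{\kappa,j}]$ is nonincreasing, and for large $r$ because $r^dw[f_{\kappa,j}]$ is nondecreasing.

The borderline case and the blowup criterion both come from the next proposition. It shows that an excess of mass far from the origin compensates for a small deficit elsewhere.

\begin{proposition}\label{gain}
For each $m>0$ there are $R\ge1$, $\e\in(0,1)$ and $C$ with the following property. Let $\kappa\ge1$, and suppose that some majorant $V$ of type {\rm(M1)} satisfies
\begin{equation}\label{almost}
V(r,0)\ge\kappa w_C(r)-\e r^{-d}\qquad\text{for }0<r\le R.
\end{equation}
If $\|u_0\|_\infty\le1$, $\|u_0\|_1\le m$, and a profile of $u$ satisfies $\omega(\cdot,0)\le\kappa w_C$, then $\omega\le C\min\{t^{-1},r^{-\alpha}\}$ on $(0,T_{\max})$.
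\end{proposition}

\begin{proof}
The solution exists on $[0,\frac12]$ and $N\le2$ there. Choose $R\ge1$ with $R^dw_C(R)\ge m/\sigma_d+2$. We use three auxiliary functions. Let $\zeta_0$ be smooth, with $0\le\zeta_0\le r^{-d}$, $\zeta_0=0$ for $r\le R$ and $\zeta_0=r^{-d}$ for $r\ge2R$. Let $\zeta_1=(1+r^2)^{-d/2}$ and $\zeta_2(\cdot,t)=w[\sigma_dp_t]$.

By \eqref{commute}, $\partial_t\zeta_2+\Lambda\zeta_2=0$. Since $p_t$ is decreasing, so is $\zeta_2$, and $0\le(d+D)\zeta_2\le d\zeta_2$. As $t\to0$, $\zeta_2\to r^{-d}$ uniformly on each set $\{r\ge\rho\}$. By \eqref{almost} and the monotonicity of $r^dV$,
$$V(\cdot,0)\ge\omega(\cdot,0)+\zeta_0-\e r^{-d}\qquad\text{for all }r>0.$$
Hence, for any $K\ge4$ and $\delta\in(0,1)$, the barrier
$$\Phi=V-z_1+z_2,\qquad z_1={\rm e}^{-Kt}\zeta_0+\delta t\zeta_1,\qquad z_2=\e{\rm e}^{Kt}\zeta_2,$$
satisfies the initial condition of Proposition \ref{comp}.

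Consider a point with $t\le t_0:=1/K$ at which $\Phi<\omega$ and $D\Phi=D\omega$. There $-z_1\le\Phi\le1$, and by \eqref{prof}
$$0\le(d+D)V\le(d+D)\omega+(d+D)z_1\le2+|(d+D)z_1|.$$
So $|\Phi|$ and $(d+D)V$ are bounded at this point by a constant $C_0$ which depends only on $R$. By \eqref{Qdiff} with $z=z_1-z_2$,
$$\cN\Phi\ge-\Big(\partial_tz_1+\Lambda z_1+C_0|(d+D)z_1|\Big)+\big(K-C_0(1+d)\big)z_2.$$
For large $K$ we have $\Lambda\zeta_0+C_0|(d+D)\zeta_0|\le K\zeta_0-c\zeta_1$. This follows from \eqref{cut} for $r\le2R$. For $r\ge2R$ it holds because the left-hand side is at most $Cr^{-d}$. Fix such a $K$ with $K\ge C_0(1+d)$. Then
$$\cN\Phi\ge\big(c\,{\rm e}^{-1}-C\delta\big)\zeta_1\ge0$$
if $\delta$ is small. Therefore $\omega\le\Phi$ on $(0,t_0]$.

Since $\zeta_2(\cdot,t_0)\le C\zeta_1$, a small $\e$ gives $\omega(\cdot,t_0)\le V(\cdot,t_0)-\frac12\delta t_0\zeta_1$. By \eqref{prof}, $\omega(\cdot,t_0)\le C\zeta_1$. Thus $\theta\omega(\cdot,t_0)\le V(\cdot,t_0)$ for some $\theta=\theta(m)>1$. Proposition \ref{key}, started at time $t_0$, and Lemma \ref{univ} give the claim for $t\ge2t_0$. For $t\le2t_0\le\frac12$ it follows from \eqref{prof}.
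\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) The solutions with the data $f_{\kappa_*,j}$ are global by the definition of $\kappa_*$. Let $V^j$ be their reduced masses. Let $\omega$ be the profile of $u$ for which (C$_\kappa$) gives $\omega(\cdot,0)\le\kappa w_C$. By \eqref{sup} and Lemma \ref{reg}, it suffices to show that
\begin{equation}\label{both}
\omega\le C\min\{t^{-1},r^{-\alpha}\}\qquad\text{on }(0,T_{\max}).
\end{equation}
If $0<\kappa<\kappa_*$, put $\theta=(\kappa_*/\kappa)^{1/2}$. By \eqref{dom}, $\theta\omega(\cdot,0)\le V^j(\cdot,0)$ for large $j$, and \eqref{both} follows from Proposition \ref{key} and Lemma \ref{univ}. If $\kappa=\kappa_*$, rescale so that $\|u_0\|_\infty\le1$. Since $f_{\kappa_*,j}\to\kappa_*u_C$ in $L^1(B_R)$, the majorant $V^j$ satisfies \eqref{almost} for large $j$. So Proposition \ref{gain} gives \eqref{both}.

(ii) Let $\kappa>\kappa_*$. Some $u_0\in\cD$ with $[u_0^*]\le\kappa$ has a solution which blows up, and by scaling we may assume $\|u_0\|_\infty\le1$. Take $R$, $\e$ from Proposition \ref{gain} with $m=\|u_0\|_1$. By that proposition and \eqref{sup}, no global radial solution satisfies \eqref{almost}.

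Choose $\rho\in(0,R)$ with $\kappa\rho^dw_C(\rho)\le\e$, and let $\ell=R/\rho$. Inequality \eqref{almost} is trivial for $r\le\rho$. Hence it holds whenever $V(\cdot,0)\ge\kappa w_C$ on $[\rho,\ell\rho]$. This proves the criterion for this $\rho$, and scaling gives it for all $\rho$. Applied with some $\kappa'\in(\kappa_*,\kappa)$, the criterion shows that the solution with the datum $f_{\kappa,j}$ blows up for large $j$.
\end{proof}

\section{The value of the threshold}\label{sec:value}

Theorem \ref{T2} follows from Lemma \ref{sign} and the two propositions of this section.

\begin{proposition}
If $H(\beta)\ge0$ for some $\beta\in[0,n-2\alpha)$, then $\kappa_*=1$.
\end{proposition}

\begin{proof}
Let $\psi>0$ be radial, nonincreasing and smooth for $r>0$, equal to $r^{-\beta}$ for $r\le1$ and to $r^{-n-\alpha}$ for $r\ge2$. The difference $\psi-r^{-\beta}$ is smooth with bounded derivatives. So \eqref{Lpow} gives $L^*\psi\le C$ for $r\le1$. Also $|L^*\psi|\le Cr^{-n-\alpha}$ for $r\ge1$. Hence $L^*\psi\le C\psi$ everywhere.

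Let $w^j$ be the reduced mass of the global solution with the datum $f_{1,j}$. By Proposition \ref{key}, the function $\phi^j=w_C-w^j$ is nonnegative. For $r>0$ it solves
$$\phi^j_t=L\phi^j-Q(\phi^j).$$
We multiply by $\psi$ and integrate over $\R^n$. Since $\beta+2\alpha<n$, the integrals converge absolutely and the integrations by parts produce no contribution from the origin. By \eqref{Qint}, $\int Q(\phi^j)\psi\ge0$. Therefore $\frac{\rm d}{{\rm d}t}\int\phi^j\psi\le C\int\phi^j\psi$, and by dominated convergence
$$\int\phi^j(\cdot,1)\psi\le{\rm e}^C\int\phi^j(\cdot,0)\psi\to0\qquad\text{as }j\to\infty.$$
If $\kappa_*>1$, then Theorem \ref{T1}(i) gives $w^j(\cdot,1)\le C_1$ for all $j$. The left-hand side is then at least $\int(w_C-C_1)_+\psi>0$, a contradiction.
\end{proof}

In the opposite case we construct a majorant which starts above $w_C$. We first need a compactly supported strict subsolution of the linearized problem.

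\begin{lemma}\label{bump}
If $H<0$ on $(-\alpha,n)$, then there is a radial $f\in C_c^\infty(\R^n\setminus\{0\})$, $f\ge0$, with $Lf>0$ on all of $\R^n$.
\end{lemma}

\begin{proof}
The function $F(\gamma)=H(n-\alpha-\gamma)$ attains its maximum $-a<0$ at some $\gamma\in(-\alpha,n)$, where $F'(\gamma)=0$. By \eqref{Lpow} and its derivative in $\gamma$,
\begin{equation}\label{Llog}
Lr^{-\gamma}=a\,r^{-\gamma-\alpha},\qquad L(r^{-\gamma}\log r)=a\,r^{-\gamma-\alpha}\log r.
\end{equation}
Let $\nu$ be the image of the measure $\cA|y|^{-\gamma}|y-{\rm e}_1|^{-n-\alpha}\dd y$ under the map $y\mapsto h=\log|y|$. It has a positive density on $\R\setminus\{0\}$, and $\int h^2\dd\nu<\infty$.

Let $\eta(\xi)=\exp(-1/(1-\xi^2))$ for $|\xi|<1$ and $\eta(\xi)=0$ otherwise. This function is convex on $(-\infty,-\xi_0]$ and on $[\xi_0,\infty)$ for some $\xi_0<1$. Put $f=r^{-\gamma}\eta(\e\log r)$. At a given point, with $\xi=\e\log r$, subtract from $f$ the combination of $r^{-\gamma}$ and $r^{-\gamma}\log r$ which agrees with $f$ to first order. By \eqref{Llog},
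\begin{equation}\label{Lf}
r^{\gamma+\alpha}Lf=a\,\eta(\xi)+\int\big(\eta(\xi+\e h)-\eta(\xi)-\e h\,\eta'(\xi)\big)\dd\nu(h).
\end{equation}

Choose an interval $J=[-h_1,h_2]$, $h_1,h_2>0$, such that $\nu(\R\setminus J)\le a/4$ and $\int_{\R\setminus J}h\dd\nu=0$. This is possible since the first moments of the two tails are positive and decrease continuously to zero. The part of the integral in \eqref{Lf} over $\R\setminus J$ is then at least $-\frac a4\eta(\xi)$.

Consider the part over $J$, for small $\e$. If $|\xi|\ge\frac12(1+\xi_0)$, it is nonnegative by convexity. Otherwise it is at least $-C\e^2\ge-\frac a4\eta(\xi)$. Hence $Lf>0$ wherever $f>0$. At the zeros of $f$, including a neighborhood of the origin, $Lf=-\Lambda f>0$.
\end{proof}

\begin{proposition}
If $H<0$ on $(-\alpha,n)$, then $\kappa_*>1$.
\end{proposition}

\begin{proof}
For $\mu>0$ let $L_\mu=L+\mu(\alpha+D)$. We look for a majorant of the form
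$$V=R^{-\alpha}(w_C+\e z)(r/R),\qquad R=(\alpha\mu t)^{1/\alpha}.$$
Since $(\alpha+D)w_C=0$, we have
\begin{equation}\label{NV}
\cN V=\e R^{-2\alpha}\big(-L_\mu z-\e Q(z)\big)(r/R).
\end{equation}
Take $f$ from Lemma \ref{bump}. As $f$ has compact support, we can fix $\mu$ so small that $L_\mu f>0$ on $\R^n$.

Let $h$ be the product of $r^{-\alpha}+Kr^{-2\alpha}$ and a smooth cutoff which vanishes for $r\le1$ and equals $1$ for $r\ge2$. Since $2\alpha<n$, we have
$$L_\mu h\le-\mu\alpha Kr^{-2\alpha}+Cr^{-2\alpha}+CKr^{-3\alpha}\qquad\text{for }r\ge3,$$
with $C$ independent of $K$. Choosing first $K$ and then $r_0$ large, we get $-L_\mu h\ge r^{-2\alpha}$ for $r\ge r_0$. On $\{r\le r_0\}$, the function $L_\mu h$ is bounded and $L_\mu f$ has a positive minimum. So for small $\delta>0$ the function $z=\delta h-f$ satisfies
$$-L_\mu z\ge c(1+r)^{-2\alpha}\qquad\text{on }\R^n.$$

The function $z$ vanishes near the origin, and $|z|+|Dz|\le C(1+r)^{-\alpha}$. Thus for small $\e$ the expression \eqref{NV} is nonnegative, and $V$ is a majorant of type (M2). Its initial value is $(1+\e\delta/c_0)w_C$. Proposition \ref{key} and \eqref{sup} give $\kappa_*\ge1+\e\delta/c_0$.
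\end{proof}

\section{Rough data and self-similar solutions}\label{sec:rough}

For data of infinite mass with $\kappa=1$ we need a bound which does not depend on the mass.

\begin{lemma}\label{massfree}
If a profile satisfies $\omega(\cdot,0)\le\min\{1,w_C\}$ and the solution is global, then $\omega\le w_C$, and $\omega\le C(\alpha,d,T)$ on each interval $[0,T]$.
\end{lemma}

\begin{proof}
Let $\vartheta=(d-\alpha)/d$ and $y(g)=1-(\e g)^\vartheta$. Let $G$ be the inverse of the increasing convex function $g/y(g)$ on $[0,1/\e)$, and let $W=G(w_C)$. The computation in the proof of Proposition \ref{key}, now without the time derivative, gives
$$\cN W\ge w_C^2\,G'(w_C)\big((d-\alpha)(1-y(W))+dWy'(W)\big)=0.$$
The function $W\le1/\e$ has a cusp at the origin. It satisfies $0\le(d+D)W\le dW$ and $0\le w_C-W\le\e^\vartheta w_C^{1+\vartheta}$.

Take a smooth radial $\zeta$ with $0\le\zeta\le1$, supported in $\{w_C\ge3\}$ and equal to $1$ for $r\le\rho$. Put
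$$\Phi=W-z,\qquad z={\rm e}^{-Kt}\zeta-{\rm e}^{K(t-2T)},\qquad0\le t\le T.$$
If $\e^\vartheta3^{1+\vartheta}\le{\rm e}^{-2KT}$, then $W\ge2$ where $w_C\ge3$, and $\Phi(\cdot,0)\ge\min\{1,w_C\}$ everywhere. By \eqref{Qdiff},
$$\cN\Phi\ge-z_t-\Lambda z+z(d+D)W+\Phi(d+D)z.$$
For $r\le\rho$ the last two terms are nonnegative, since $z\ge0$, $Dz=0$ and $\Phi>0$ there. For $r\ge\rho$ their sum is at least $-C(|z|+|Dz|)$, with $C$ independent of $\e$, $K$, $T$. By \eqref{cut}, $\cN\Phi\ge0$ for some $K=K(\alpha,d)$. Hence $\omega\le\Phi\le1+1/\e$ on $[0,T]$. Also $\omega\le w_C+{\rm e}^{K(t-2T)}$, and $T$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i), (ii) We approximate $u_0$ in $L^1_{\rm loc}$ by data $u_0^j\in\cD$ which satisfy (C$_\kappa$) with the same $\kappa$. In the first alternative of (C$_\kappa$), we truncate the support and mollify. In the second one, we restrict $u_0$ to $\{1/j<|x|<j\}$ and average its rescalings \eqref{scal} against a smooth probability density concentrated near $\mu=1$. The $L^1$ and $L^\infty$ norms, if finite, are at most doubled.

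By Theorem \ref{T1}, the solutions $u^j$ are global. In (i) and in the first part of (ii) they satisfy \eqref{decay} and \eqref{both} uniformly in $j$. In the second part of (ii), the same bounds hold uniformly on each finite interval, by scaling and Lemmas \ref{massfree} and \ref{reg}. If $u_0$ is bounded, the inequality $N'\le N^2$ gives a uniform bound near $t=0$, too.

Consequently $\nabla v^j$ is uniformly bounded in (i), while in (ii) we have $\|\nabla v^j(t)\|_\infty\le Ct^{1/\alpha-1}$, which is integrable at $0$. Thus the functions $t\mapsto\int u^j(t)\varphi$, $\varphi\in C_c^\infty$, are equicontinuous on each $[0,T]$. Along a subsequence, $u^j(t)\to u(t)$ weakly$^*$ in $L^\infty$ for every $t>0$. The tails $\int_{|y|>R}u^j|y|^{1-d}\dd y$ are at most $CR^{1-d}$ in (i) and $CR^{1-\alpha}$ in (ii). Hence $\nabla v^j(t)\to\nabla v(t)$ pointwise, and $u$ is a weak solution.

In the second part of (ii), the Duhamel formula passes to the limit as well. By \eqref{both}, and by \cite[Prop.~7.1]{BKZ} in the radial case, $u(t)$ is bounded in $M^{d/\alpha}\cap L^\infty$ on finite intervals, where $M^{d/\alpha}$ is the Morrey space. So $u$ is the unique mild solution of \cite[Prop.~7.2]{BKZ}.

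(iii) Let $\kappa<\kappa_*$, and apply the above argument to the data $f_{\kappa,j}$, which converge to $\kappa u_C$. By Proposition \ref{comp}, the functions $w[u^j]$ increase to a limit $V=w[u]$. By \eqref{dom} and Proposition \ref{comp}, every rescaling of $w[u^j]$ lies below some $w[u^k]$. Hence $V$ and $u$ are invariant under \eqref{scal}.

For $t\ge t_1>0$, both $u$ and $\nabla v$ are bounded. Since $\alpha>1$, the Duhamel formula and the Schauder estimates for $\Delta v=-u$ raise the H\"older exponent of $u$ by any amount less than $\alpha-1$ at each step. So $u(\cdot,1)$ is smooth with bounded derivatives. As $u(t)\to\kappa u_C$ for $t\to0$, it is a self-similar solution of size $\kappa$.

Conversely, let $u$ be a self-similar solution of size $\kappa>0$, with $U=u(\cdot,1)$ and $V=w[u]$. If $U(0)=0$, then \eqref{nondiv} at the origin gives $\Lambda U(0)=0$, so $U\equiv0$, which is false. Hence $V\ge c\min\{t^{-1},r^{-\alpha}\}$. Moreover $\cN V=0$, and $V\to\kappa w_C$ as $t\to0$, uniformly on each set $\{r\ge\rho\}$. By Proposition \ref{comp}, $V$ bounds the profile $w[\tilde u^*]$ of every solution $\tilde u$ whose datum satisfies $[\tilde u_0^*]<\kappa$. All these solutions are global by \eqref{sup}, and therefore $\kappa\le\kappa_*$.
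\end{proof}

\section{Blowup of thin shells for $\alpha\in(0,1)$}\label{sec:shell}

Near a thin shell the velocity field behaves like a solution of the fractal Burgers equation. We follow it along a characteristic and test it with an odd weight, as was done for that equation in \cite{DDL}.

\begin{proof}[Proof of Theorem \ref{T4}]
Fix $\mu\in(0,1)$. For $\ell<\frac14$, let $u_0\in\cD$ be radial, of mass $\sigma_d\mu$, and supported in $\{1\le|x|\le1+\ell/2\}$. Then $[u_0]\le\mu/c_0$. Suppose that the solution is global, and let $w=w[u]$. Comparison with $\mu/(1-d\mu t)$ gives $w\le2\mu$ for $t\le t_1=1/(4d)$. By \eqref{eqw}, the function $a=rw$ satisfies
$$a_t-aa_r=(d-1)wa-r\Lambda w.$$
Let $R'=-a(R,t)$ and $R(0)=1$, so that $\frac34\le R\le1$ on $[0,t_1]$. Put
$$k(y)=(1-|y|)_+\,{\rm sgn}\,y,\qquad E(y,t)=a(R+\ell y,t)-a(R,t).$$
Since $k$ is odd,
$$J(t):=\int_{-1}^1a(R+\ell y,t)\,k(y)\dd y=\int_{-1}^1Ek\dd y.$$
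Hence $J^2\le\frac23\int_{-1}^1E^2\dd y$. The choice of $u_0$ gives $J(0)\ge2^{-d-2}\mu$. We integrate by parts, using $E(0,t)=0$ and $k(\pm1)=0$, and obtain
$$J'=\frac1{2\ell}\int_{-1}^1E^2\dd y+\int_{-1}^1\big((d-1)wa-r\Lambda w\big)\big|_{r=R+\ell y}\,k(y)\dd y.$$

The term containing $\Lambda w$ equals $-\int_{\R^n}w\,\Lambda g$, where $g=(\sigma_n\ell)^{-1}r^{2-n}k((r-R)/\ell)$. This function has $L^1$ norm at most $C$ and total variation at most $C/\ell$. Hence $\|g(\cdot+y)-g\|_1\le C\min\{1,|y|/\ell\}$, and $\|\Lambda g\|_1\le C\ell^{-\alpha}$ because $\alpha<1$. Therefore
$$J'\ge\frac3{4\ell}J^2-C\ell^{-\alpha}\qquad\text{on }[0,t_1].$$
If $\ell$ is small in terms of $\mu$, then $J$ increases and $J'\ge J^2/(2\ell)$. So $J$ becomes infinite by the time $2\ell/J(0)<t_1$, which contradicts the bound on $w$.
\end{proof}

\end{document}
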